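\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{\bf Universal blow-up with anomalous and logarithmic rates for a reaction-diffusion equation with critical weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dynamics of the equation
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad m>1,\quad 0<p<1,\quad \sigma=\frac{2(1-p)}{m-1},
$$
posed in $\real^N$, $N\geq2$, in the range $m+p<2$, where it has no eternal solutions. All the solutions with bounded non-trivial data blow up at \emph{one and the same explicit time} $T$. For rapidly decaying data, without any symmetry, we prove convergence in uniform relative error to a single profile, at the scale
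$$
(T-t)^{\beta^*}|\log(T-t)|^{-n/(2\gamma_*)}.
$$
The exponent $\beta^*$ is not given by scaling, $\gamma_*$ is explicit, and $n\in\{0,1,3\}$ depends on whether an associated traveling front is pushed or pulled. The same result holds for positive solutions when $m+p\geq2$, and for the porous medium equation with data of critical growth.
\end{abstract}

\section{Introduction}

This work describes the formation of singularities for the equation with weighted reaction
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad u(x,0)=u_0(x)\geq0,
\end{equation}
posed in $\real^N$, where
\begin{equation}\label{exp}
N\geq2,\qquad m>1,\qquad 0<p<1,
\end{equation}
when $\sigma$ takes the critical value
$$
\sigma_*=\kappa(1-p),\qquad \kappa=\frac{2}{m-1}.
$$
For this value, Iagar and S\'anchez \cite{IS} classified the \emph{eternal solutions} of exponential self-similar form. These are compactly supported and exist if and only if $m+p\geq2$. The same authors suggested that $\sigma_*$ separates algebraic grow-up from finite time blow-up. For $m+p<2$ their result is a negative one, and it leaves open what solutions actually do.

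The role of the sign of $m+p-2$ was discovered by de Pablo and V\'azquez \cite{dPV90,dPV91} for $\sigma=0$. If $m+p<2$, solutions become positive at once. If $m+p\geq2$, compactly supported and positive solutions with the same data coexist. The weight $(1+|x|)^\sigma$ is considered in \cite{IMS}. For superlinear sources and non-critical weights, blow-up rates agreeing with the self-similar exponents are obtained in \cite{FIS}. At $\sigma=\sigma_*$ the equation is invariant under the dilations $u\mapsto L^{\kappa}u(x/L,t)$, which do not act on time. Scaling therefore does not predict the size of a singularity, and finding this size is our main goal.

\begin{definition}
A \textbf{solution} to Eq. \eqref{eq1} is a non-negative continuous function which solves it in the sense of distributions and satisfies $u\leq C(1+|x|)^{\kappa}$ on compact time intervals. It is called \textbf{positive} if $u(x,t)>0$ for $x\neq0$ and $t>0$.
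\end{definition}

The growth restriction is the optimal one for the porous medium equation \cite{AC,BCP}. We set
\begin{equation}\label{const}
\lambda=(\kappa+2)(\kappa+N),\quad b=2\kappa+N+2,\quad \gamma_*=\sqrt{2(\kappa+N)},\quad \Gamma=(m-1)\lambda=m\gamma_*^2 .
\end{equation}
Let $g$ be the solution to $g'=\lambda g^m+g^p$ with $g(0)=0$ and $g(t)>0$ for $t>0$. Then $g(t)|x|^\kappa$ solves Eq. \eqref{eq1} with $\sigma=\sigma_*$, and it blows up at
\begin{equation}\label{T}
T=\int_0^\infty\frac{dv}{\lambda v^m+v^p}=\frac{\pi\,\lambda^{-(1-p)/(m-p)}}{(m-p)\sin\big(\pi\frac{1-p}{m-p}\big)} .
\end{equation}
The first theorem shows that this lifespan is universal, and it confirms the borderline role of $\sigma_*$ when $m+p<2$.

\begin{theorem}[The Cauchy problem]\label{th.1}
Assume \eqref{exp}, let $\sigma\geq0$, and let $u_0$ be bounded and continuous. If $m+p<2$ and $u_0\not\equiv0$, or if $u_0>0$, then every solution is positive. Moreover:

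(a) If $\sigma<\sigma_*$, there is a unique positive solution and it is global. With $d=(m-1)(\sigma_*-\sigma)$, the functions $t^{-(\sigma+2)/d}u(t^{(m-p)/d}x,t)$ converge locally uniformly as $t\to\infty$ to a non-trivial profile independent of $u_0$.

(b) If $\sigma=\sigma_*$, there is a unique positive solution. It exists exactly on $[0,T)$, with $T$ given by \eqref{T}, and $u\geq g(t)|x|^\kappa$.

(c) If $\sigma>\sigma_*$, there is no positive solution on any time interval.
\end{theorem}

The blow-up in case (b) is described by a backward self-similar solution of the porous medium equation. For $\beta>0$ let $f_\beta$ be the solution to
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'=\Gamma\Big(\frac{1-2\beta}{m-1}f+\beta\xi f'\Big),\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
We call $f_\beta$ a \textbf{good profile} if $f_\beta(\xi)>\xi^\kappa$ for all $\xi\geq0$, and we put
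$$
\beta_{\rm lin}=\frac{b-2\gamma_*}{\gamma_*^2}.
$$

\begin{proposition}[The critical profile]\label{prop.1}
There is a largest $\beta^*\in(0,1/2)$ for which $f=f_{\beta^*}$ is a good profile, and $1/(N(m-1)+2)<\beta^*\leq\beta_{\rm lin}$. We define $n=n(m,N)$ according to which one of the following alternatives holds, where $A>0$ and $\xi\to\infty$:

$\bullet$ $n=0$ (pushed case): $\beta^*<\beta_{\rm lin}$;

$\bullet$ $n=1$ (transition case): $\beta^*=\beta_{\rm lin}$ and $\xi^{-\kappa}f(\xi)-1\sim A\xi^{-\gamma_*}$;

$\bullet$ $n=3$ (pulled case): $\beta^*=\beta_{\rm lin}$ and $\xi^{-\kappa}f(\xi)-1\sim A\xi^{-\gamma_*}\log\xi$.

\noindent We have $n=0$ if $m\leq1+1/(1+\sqrt{2N})$, and $n=3$ if $N\geq3$ and $m>1+2/(\sqrt{2N-3}-1)$.
\end{proposition}

We can now state the main result. It concerns data such that, for some $C,c_0>0$,
\begin{equation}\label{decay}
u_0(x)\leq C\exp(-c_0\log^2|x|)\qquad\text{for } |x|\geq1 .
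\end{equation}
This includes compactly supported and exponentially decaying data.

\begin{theorem}[Universal blow-up pattern]\label{th.2}
Assume \eqref{exp} and $\sigma=\sigma_*$. Let $u_0\not\equiv0$ be continuous and satisfy \eqref{decay}, and let $u$ be the positive solution, which is the only solution if $m+p<2$ or $u_0>0$. Then there exists $R_0>0$ such that, with
\begin{equation}\label{R}
R(t)=R_0\,(T-t)^{\beta^*}\,|\log(T-t)|^{-n/(2\gamma_*)},
\end{equation}
we have
\begin{equation}\label{conv}
\lim_{t\to T}\ \sup_{x\in\real^N}\left|\frac{[\Gamma(T-t)]^{1/(m-1)}\,u(x,t)}{R(t)^{\kappa}f(|x|/R(t))}-1\right|=0 .
\end{equation}
In particular, for some $C>0$,
$$
u(0,t)\sim C\,(T-t)^{-\frac{1-2\beta^*}{m-1}}\,|\log(T-t)|^{-\frac{n}{(m-1)\gamma_*}}\qquad\text{as } t\to T.
$$
\end{theorem}

Thus the blow-up time, the rate and the profile do not depend on the datum, which is remembered only through $R_0$. For $N\geq7$, both the pushed and the pulled case occur inside the range $m+p<2$.

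The proof also applies to the porous medium equation. Its solutions with data of growth $|x|^\kappa$ are known to blow up \cite{BCP}, and we obtain their behavior at the blow-up time.

\begin{theorem}[The porous medium equation]\label{th.3}
Let $N\geq2$, $m>1$, and let $u$ solve $u_t=\Delta u^m$ with datum $|x|^\kappa+u_0(x)$, where $u_0\geq0$ is as in Theorem \ref{th.2}. Then $u$ blows up at $T=1/\Gamma$, and \eqref{R}--\eqref{conv} hold for some $R_0>0$.
\end{theorem}

The classical explicit blow-up solution, whose pressure is a quadratic polynomial, has exponent $\beta=1/(N(m-1)+2)<\beta^*$. It is therefore never selected by such localized perturbations.

\medskip

\noindent\textbf{Remark.} In the logarithmic variables of \cite[Section 6]{IS}, the solution $g(t)|x|^\kappa$ becomes an unstable constant state, and the blow-up pattern is a front invading it. The logarithm in \eqref{R} is then the delay found by Bramson \cite{Br} for the Fisher-KPP equation. We borrow several ideas from that theory:

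$\bullet$ the analysis of the critical speed \cite{HR};

$\bullet$ barriers with a converging shift \cite{FM,Ro};

$\bullet$ the matching of a front with a Gaussian tail \cite{NRR,AS};

$\bullet$ the alternative between the coefficients $3/2$ and $1/2$ \cite{Gi,AHR}.

\noindent The results of these works do not apply here, since our equation is quasilinear, non-autonomous and posed on a cylinder, and the front is unbounded. One-dimensional self-similar solutions close to $|x|^\kappa$ appear in the study of waiting times \cite{LOT}. Up to our knowledge, Theorems \ref{th.2} and \ref{th.3} are new. We do not locate the values of $m$ at which $n$ changes, and we do not treat slowly decaying data or the dimension $N=1$, where the cylinder is disconnected.

\medskip

\noindent\textbf{Organization of the paper.} Theorem \ref{th.1} is proved in Section \ref{sec.cauchy} and Proposition \ref{prop.1} in Section \ref{sec.prof}. In Section \ref{sec.transf} we pass to the cylinder and derive some preliminary estimates. Section \ref{sec.barr} introduces one family of barriers covering the three cases. These barriers lead to Theorem \ref{th.2} in Section \ref{sec.global}, and the short Section \ref{sec.pme} deals with Theorem \ref{th.3}.

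\section{The Cauchy problem}\label{sec.cauchy}

We use the standard theory of the porous medium equation \cite{V} without further comment. In particular, solutions are classical where they are positive, and positivity at a point persists in time.

Let $u_2$ be a supersolution to Eq. \eqref{eq1}. Let $u_1\leq C(1+|x|)^\kappa$ be a subsolution to the same equation with a weight $0\leq a(x)\leq|x|^\sigma$ in place of $|x|^\sigma$. Put $\psi=(1+|x|^2)^{-j}$ with $j$ large, and $\delta(t)=\int(u_1-u_2)_+\psi\,dx$. Since $u_1^{m-1}|\Delta\psi|\leq C\psi$, Kato's inequality gives
\begin{equation}\label{kato}
\delta'\leq C\delta+\int a\,(u_1^p-u_2^p)_+\,\psi\,dx .
\end{equation}

\begin{lemma}[Positivity]\label{lem.pos}
If $m+p<2$ and $u_0\not\equiv0$, every solution is positive.
\end{lemma}
\begin{proof}
Fix $x_1\neq0$ and $t_1>0$. Take a smooth path $x(t)$, $0\leq t\leq t_1$, from a point where $u_0>0$ to $x_1$, with $|x(t)|\geq2r_0>0$ and $|x'(t)|\leq M$. For small $\epsilon$ define $\underline u$ through its pressure,
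$$
v=\frac{m}{m-1}\underline u^{m-1}=M\epsilon(1-r^2)_+,\qquad r=\frac{|x-x(t)|}{\epsilon}.
$$
For $r<1$ we have
$$
v_t-(m-1)v\Delta v-|\nabla v|^2\leq M^2\big[2r-4r^2+2N(m-1)(1-r^2)\big].
$$
The right hand side is negative for $r\geq r_1$, with some $r_1<1$. For $r\leq r_1$ it is smaller than $mr_0^\sigma\underline u^{m+p-2}$ if $\epsilon$ is small, because $m+p<2$. Hence, for $K$ large, $\underline u$ is a subsolution to the equation with the Lipschitz reaction $r_0^\sigma\min\{u^p,Ku\}$. The function $u$ is a supersolution to that equation in $\{|x|>r_0\}$, and $\underline u(\cdot,0)\leq u_0$ for small $\epsilon$. By comparison, $u(x_1,t_1)>0$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lem.low}
Let $u$ be a positive solution. Suppose that $a$ is continuous, $0\leq a\leq\min\{|x|^\sigma,C(1+|x|)^{\sigma_*}\}$, and $a^{m/(1-p)}$ is subharmonic. Then $u\geq((1-p)t\,a(x))^{1/(1-p)}$. If $\sigma=\sigma_*$, then also $u\geq g(t)|x|^\kappa$.
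\end{lemma}
\begin{proof}
Both lower bounds are subsolutions for the weight $a$, with $a=|x|^{\sigma_*}$ in the second case. They have the form $G(t)a^{1/(1-p)}$, with $G(0)=0$ and $G^p\leq G'$. Fix $t_0>0$ and apply \eqref{kato} to $u_1=G(t-t_0)a^{1/(1-p)}$ and $u_2=u$. We have
$$
a(u_1^p-u^p)_+\leq a\,u_1^{p-1}(u_1-u)_+\leq \frac{G'}{G}(u_1-u)_+ ,
$$
so that $e^{-Ct}\delta(t)/G(t-t_0)$ is non-increasing. It tends to zero as $t\downarrow t_0$ by dominated convergence, since $u(\cdot,t_0)>0$ almost everywhere. Thus $\delta\equiv0$, and we let $t_0\to0$.
\end{proof}

For $\sigma\leq\sigma_*$ the lemma gives $u\geq E:=((1-p)t|x|^\sigma)^{1/(1-p)}$. The next argument goes back to Aguirre and Escobedo \cite{AE} in the semilinear case; see \cite{LM} for a weighted semilinear version.

\begin{lemma}[Comparison]\label{lem.comp}
Let $\sigma\leq\sigma_*$. Let $u_1\leq C(1+|x|)^\kappa$ be a subsolution and $u_2\geq E$ a supersolution. If $u_1\leq u_2$ at a time $t_0\geq0$, then $u_1\leq u_2$ for $t\geq t_0$. The same holds in a subdomain, if $u_1\leq u_2$ on its lateral boundary.
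\end{lemma}
\begin{proof}
Since $u_2\geq E$, \eqref{kato} gives $\delta'\leq\big(C+\frac{p}{(1-p)t}\big)\delta$, which settles the case $t_0>0$. If $t_0=0$, then \eqref{kato} and H\"older's inequality also give $\delta'\leq C\delta+C\delta^p$, whence $\delta\leq Ct^{1/(1-p)}$. The non-increasing function $e^{-Ct}t^{-p/(1-p)}\delta$ thus vanishes as $t\to0$. In a subdomain one extends $(u_1-u_2)_+$ by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
The first assertion follows from Lemma \ref{lem.pos} and the persistence of positivity. For (c), we apply Lemma \ref{lem.low} with $a=(K|x|^{\sigma_*}-C_K)_+$, where $K$ is arbitrary and $C_K$ is large. This contradicts the growth bound.

Let $\sigma\leq\sigma_*$. Uniqueness follows from Lemmas \ref{lem.low} and \ref{lem.comp}. A direct calculation shows that
\begin{equation}\label{super}
\overline u=\big(k(t)|x|^2+B(t)\big)^{1/(m-1)}
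\end{equation}
is a supersolution if
$$
k'=\Gamma k^2+rk,\qquad B'=(2Nmk+r)B,\qquad r=(m-1)k^{-\sigma/2}B^{(\sigma-\sigma_*)/2}.
$$
If $\sigma=\sigma_*$, we may take $k=g(t+\epsilon)^{m-1}$ on $[0,T-\epsilon)$, with any $\epsilon>0$ and any $B(0)>0$. If $\sigma<\sigma_*$, then $\overline u$ exists on any prescribed time interval, provided $k(0)$ is small and then $B(0)$ is large.

We now solve Eq. \eqref{eq1} in the ball $B_j$ with initial and boundary data $E+u_0+1/j$. For $B(0)$ and $j$ large, these positive classical solutions lie between $E$ and $\overline u$. They are locally equicontinuous \cite{DiB}, so a subsequence converges to a positive solution. This gives existence for all times in case (a) and on $[0,T)$ in case (b). Lemma \ref{lem.low} then completes the proof of (b).

Finally, in case (a), let $U_\epsilon$ be the positive solution with constant datum $\epsilon\geq0$. By uniqueness, $U_0$ is invariant under the scaling $u\mapsto u_L=L^{-(\sigma+2)/d}u(L^{(m-p)/d}x,Lt)$, and $U_\epsilon\downarrow U_0$ locally uniformly as $\epsilon\to0$. For $L$ large we have $U_0\leq u_L\leq U_\epsilon$. Evaluating at $t=1$ gives the convergence.
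\end{proof}

\section{Analysis of the self-similar profiles}\label{sec.prof}

Setting $\phi(\zeta)=e^{-\kappa\zeta}f_\beta(e^\zeta)$ and $c=\Gamma\beta$, Eq. \eqref{ODE} becomes
\begin{equation}\label{TW}
(\phi^m)''+b(\phi^m)'+\lambda(\phi^m-\phi)=c\phi' .
\end{equation}
Good profiles are those with $\phi>1$ on $\real$. The exponent $\beta_{\rm lin}$ corresponds to $c_{\rm lin}=m(b-2\gamma_*)$.

\begin{proof}[Proof of Proposition \ref{prop.1}]
\textbf{Existence of $\beta^*$.} We have $\phi'<0$ near $-\infty$, and any critical point with $\phi>1$ is a strict maximum. Hence $\phi'<0$ as long as $\phi>1$. There are thus two possibilities. Either $\phi$ crosses the value $1$ transversally, which is an open condition in $\beta$, or the profile is good and $(\phi,\phi')\to(1,0)$ as $\zeta\to\infty$.

For $\beta=1/2$ we have $f_\beta\equiv1$, which is not good. For $\beta_B=1/(N(m-1)+2)$ we have the good profile $(1+\xi^2)^{1/(m-1)}$. So there is a largest good exponent $\beta^*\in[\beta_B,1/2)$.

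\medskip

\noindent\textbf{Local analysis near $\phi=1$.} Put $H=\phi-1$ and $r=-H'/H$. For small $H>0$,
$$
r'=r^2-(b-c/m)r+\gamma_*^2+O\big(H(1+r^2)\big).
$$
Along a good profile $r$ is positive and cannot blow up. It therefore converges to a positive root $\gamma$ of the quadratic polynomial above, which forces $c\leq c_{\rm lin}$.

If $c<c_{\rm lin}$, the roots satisfy $\gamma_-<\gamma_*<\gamma_+$. For small $\epsilon$ the set $\{0<H<\epsilon,\ 0<r<\gamma_*\}$ is then forward invariant, also for nearby values of $c$. So if $\gamma=\gamma_-$, all nearby exponents are good as well. For $\beta_B$ we have $\gamma=2<\gamma_*$, hence $\beta^*>\beta_B$. For $\beta^*<\beta_{\rm lin}$ we deduce that $\gamma=\gamma_+$.

If $\beta^*=\beta_{\rm lin}$, then $\gamma=\gamma_*$ is a double root, and standard asymptotic integration gives
\begin{equation}\label{expan}
\phi(\zeta)-1=(A_1\zeta+A_0)e^{-\gamma_*\zeta}+O(e^{-3\gamma_*\zeta/2}),\qquad (A_1,A_0)\neq(0,0).
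\end{equation}
This expansion can be differentiated term by term. Either $A_1>0$ and $n=3$, or $A_1=0<A_0$ and $n=1$.

\medskip

\noindent\textbf{The two explicit ranges.} If $m\leq1+1/(1+\sqrt{2N})$, then $\kappa+2\geq2\gamma_*$. This means that $\beta_{\rm lin}\geq1/2>\beta^*$, so $n=0$.

The second condition in the statement is equivalent to $\gamma_*>\kappa+2$, and we always have $\gamma_*<\kappa+N$. Put $P=e^{\gamma_*\zeta}H>0$, $M=e^{\gamma_*\zeta}(\phi^m-1-mH)>0$ and $\nu=c_{\rm lin}-c\geq0$. Then \eqref{TW} reads
$$
mP''+\nu(P'-\gamma_*P)+M''+(b-2\gamma_*)M'+(\gamma_*-\kappa-2)(\gamma_*-\kappa-N)M=0 .
$$
Assume for contradiction that $n\neq3$. Then $P'$, $\nu P$, $M$ and $M'$ vanish exponentially at $+\infty$. They also vanish exponentially at $-\infty$, since $\gamma_*>\kappa+2=\kappa m$. Integrating over $\real$ we obtain
$$
0\leq\int \nu\gamma_*P=(\gamma_*-\kappa-2)(\gamma_*-\kappa-N)\int M<0,
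$$
which is absurd.
\end{proof}

From now on $\phi$, $c$ and $\gamma$ correspond to $\beta^*$. We introduce the functions
$$
D=m\phi^{m-1},\qquad \rho=\frac{(\phi^m)''}{(\phi^m)'},\qquad B=D(2\rho+b)-c .
$$
Since $f$ is smooth and even, as $\zeta\to-\infty$ we have
\begin{equation}\label{left}
D\asymp e^{-2\zeta},\quad |D'|+|B'|=O(e^{-2\zeta}),\quad \rho=O(1),\quad B/D=N-2+O(e^{2\zeta}).
\end{equation}
As $\zeta\to+\infty$, $D\to m$ and $D'\to0$ exponentially, $\rho\to-\gamma$, and
\begin{equation}\label{right}
\begin{array}{ll}
B\to-m(\gamma_+-\gamma_-)<0 & \text{if } n=0,\\[2pt]
B,\ B',\ \rho+\gamma\to0\ \text{ exponentially} & \text{if } n=1,\\[2pt]
B=2m/\zeta+O(\zeta^{-2}),\ \ B'=O(\zeta^{-2}),\ \ \rho+\gamma=O(\zeta^{-1}) & \text{if } n=3 .
\end{array}
\end{equation}
Finally, $C_0:=\sup(\phi-1)/|\phi'|$ is finite.

\section{Transformation to the cylinder. Preliminary estimates}\label{sec.transf}

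Let $u$ be as in Theorem \ref{th.2}. We write
$$
u(x,t)=g(t)|x|^\kappa w(y,\omega,\tau),\qquad y=\log|x|,\quad \omega=\frac{x}{|x|},\quad \tau=\int_0^tg^{m-1}.
$$
Denoting by $\Delta$ the Laplacian of the cylinder $\real\times S^{N-1}$, we get
\begin{equation}\label{cyl}
w_\tau=\Delta w^m+b(w^m)_y+\lambda(w^m-w)-\varepsilon(\tau)(w-w^p),\qquad \varepsilon=g^{p-m}.
\end{equation}
Since $d\log g/d\tau=\lambda+\varepsilon$, we have $\varepsilon\leq Ce^{-(m-p)\lambda\tau}$ for $\tau\geq1$. Moreover, as $t\to T$,
\begin{equation}\label{time}
g\sim[\Gamma(T-t)]^{-1/(m-1)},\qquad \Gamma\tau=-\log(T-t)+{\rm const}+o(1).
\end{equation}
We know that $w\geq1$, and $w\not\equiv1$ for small times. The strong maximum principle gives $w>1$ for all $\tau>0$. Notice also that $0\leq w-w^p\leq w-1$.

\begin{lemma}[Gaussian tails]\label{lem.tails}
(a) At some time $\tau>0$ there are $C,c_1>0$ such that $w-1\leq Ce^{-c_1y^2}$ for $y\geq0$.

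(b) Given $\epsilon>0$, for every sufficiently large $\tau$ there is $c_2>0$ such that $w-1\geq c_2e^{-\epsilon y^2}$ for $y\geq0$.
\end{lemma}
\begin{proof}
(a) For $q=q(y,t)>0$, the function $|x|^\kappa g(t+q)$ is a supersolution if
$$
q_t\geq mg^{m-1}(q_{yy}+bq_y)+\frac{(g^m)''}{g'}\,q_y^2,
$$
where $g$ is evaluated at $t+q$. If $t+q\leq T/2$, the right hand side is at most $C(|q_{yy}|+|q_y|+q_y^2/q)$. We take
$$
q=\frac T8\exp\big(Kt-c_3e^{-Kt}(y-Y)^2\big),\qquad y\geq Y,\quad 0\leq t\leq t_1,
$$
with $c_3=\min\{1,(1-p)c_0\}$, $K$ large, $t_1\leq T/4$ and $e^{Kt_1}\leq2$. The required inequality then holds.

For $Y$ large this supersolution lies above $u$ at $t=0$, by \eqref{decay}. It also lies above $u$ at $y=Y$, by \eqref{super} with $k=g(t+T/16)^{m-1}$. Lemma \ref{lem.comp} gives $w\leq g(t_1+q)/g(t_1)\leq1+Cq$ at $t=t_1$.

(b) Choose $\tau_1$ such that $\varepsilon\leq\Gamma$ for $\tau\geq\tau_1$, and let $\tau_2>\tau_1$. Then $V=w^m-1$ satisfies $V_\tau\geq mw^{m-1}(\Delta V+bV_y)$ for $\tau\geq\tau_1$. Let $v_0>0$ be the minimum of $V$ on $\{y=0\}\times[\tau_1,\tau_2]$. Let $v$ be the bounded solution to $v_\tau=m(v_{yy}+bv_y)$ in $\{y>0\}$ with $v=0$ at $\tau=\tau_1$ and $v=v_0$ at $y=0$. Since $v_\tau\geq0$ and $w\geq1$, we have $v_\tau\leq mw^{m-1}(v_{yy}+bv_y)$. Therefore, with $s=\tau_2-\tau_1$,
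$$
V(y,\omega,\tau_2)\geq v(y,\tau_2)\geq\frac{v_0}{2}\,{\rm erfc}\Big(\frac{y+mbs}{2\sqrt{ms}}\Big).
$$
This gives the claim when $ms>1/\epsilon$.
\end{proof}

The reaction vanishes at $x=0$, so $u$ may remain zero there for some time. We show that this waiting time is shorter than $T$.

\begin{lemma}[Positivity at the origin]\label{lem.origin}
We have $u(0,t)>0$ for $t$ close to $T$.
\end{lemma}
\begin{proof}
Assume for contradiction that $u(0,t)=0$ for all $t<T$. The inequality of Aronson and Caffarelli \cite{AC} states that non-negative solutions to the porous medium equation satisfy
$$
\int_{B_r}v(x,0)\,dx\leq C\Big(r^{N+\kappa}s^{-1/(m-1)}+s^{N/2}v(0,s)^{1+N(m-1)/2}\Big).
$$
It extends to supersolutions by comparison. Hence $\int_{B_r}u(x,t)\,dx\leq C(T-t)^{-1/(m-1)}r^{N+\kappa}$. By \eqref{time}, the integral of $w$ over any slab $\{|y-y_0|<1\}$ is then bounded, uniformly in $y_0$ and $\tau\geq1$.

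Next, $Z=\int_{t_1}^{t_2}u^m\,dt$ satisfies $\Delta_xZ\leq u(\cdot,t_2)$ and $Z(0)=0$, so its mean over $\partial B_r$ is $O(r^{\kappa+2})$. Thus the integral of $w^m$ over such a slab and a bounded time interval is also bounded uniformly in $y_0$.

We may therefore test \eqref{cyl} with $\chi=\exp(-\epsilon\sqrt{1+y^2})$. Since $w^m-1\geq m(w-1)$, the positive quantity $I=\int(w-1)\chi$ satisfies
$$
I'\geq\int(w^m-1)(\chi''-b\chi'+\lambda\chi)-(\lambda+\varepsilon)I\geq(\Gamma-C\epsilon-\varepsilon)I .
$$
For small $\epsilon$ we get $I\to\infty$, which contradicts the uniform bound on slabs.
\end{proof}

\section{Construction of the barriers}\label{sec.barr}

All our barriers are obtained by deforming the argument of the front:
\begin{equation}\label{barrier}
W=\phi(\mu),\qquad \mu=\zeta+a(\tau)\Theta(\zeta),\qquad \zeta=y+c\tau-X(\tau).
\end{equation}
The function $\Theta$ will satisfy $\Theta',\Theta''=O(e^{2\zeta})$ as $\zeta\to-\infty$. Then $g|x|^\kappa W$ is positive and $C^{1,1}$ across $x=0$, so the differential inequalities need only be checked on the cylinder.

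Define $\E$ by
$$
W_\tau-\Delta W^m-b(W^m)_y-\lambda(W^m-W)=|\phi'(\mu)|\,\E .
$$
Using \eqref{TW} we find the exact formula
\begin{equation}\label{res}
\E=X'(1+a\Theta')-a'\Theta+a\big[D(\mu)\Theta''+B(\mu)\Theta'\big]+a^2D(\mu)\rho(\mu)\Theta'^2 .
\end{equation}
Thus $W$ is a supersolution to \eqref{cyl} where $\E\geq0$, and a subsolution where $\E\leq-C_0\varepsilon$.

\subsection{The cases $n=1$ and $n=3$}

Here $\gamma=\gamma_*$. We define $\Theta$ by
$$
\Theta'(\zeta)=\frac{2mn}{J(\zeta)}\int_{-\infty}^\zeta\frac{J}{D},\qquad \frac{J'}{J}=\frac BD,\quad J>0,\qquad \Theta(-\infty)=0,
$$
so that $D\Theta''+B\Theta'=2mn$ and $\Theta'>0$. By \eqref{left}, $\Theta$, $\Theta'$ and $\Theta''$ are $O(e^{2\zeta})$ at $-\infty$. By \eqref{right}, as $\zeta\to+\infty$,
\begin{equation}\label{Theta}
\Theta=\zeta^2+O(\zeta),\qquad \Theta'=2\zeta+O(1),\qquad \Theta''=O(1).
\end{equation}

\begin{lemma}\label{lem.res}
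Let $s=\tau-\tau_*\geq1$, with $\tau_*\in\real$, and denote $s\,d/ds$ by a dot. In \eqref{barrier} take
\begin{equation}\label{Xa}
X=\ell(s)-\frac{n}{2\gamma}\log s,\qquad a=\frac{1-k(s)}{4m\gamma s},
\end{equation}
where $|k|\leq1/2$ and $|\dot\ell|+|\dot k|\leq M$. Then, with $\theta=\Theta(\zeta)/(4m\gamma s)$,
\begin{equation}\label{res2}
s\,\E=\dot\ell-\frac{n}{2\gamma}k+(\dot k+k-k^2)\,\theta+O\big(s^{-1/2}(1+\theta)\big),
\end{equation}
where the constant depends only on $m$, $N$ and $M$.
\end{lemma}
\begin{proof}
We have $\mu-\zeta=a\Theta\geq0$. By \eqref{left}, \eqref{right} and \eqref{Theta}, both $|D(\mu)-D(\zeta)|$ and $|B(\mu)-B(\zeta)|$ are $O(a)$, uniformly in $\zeta$. Hence
$$
D(\mu)\Theta''+B(\mu)\Theta'=2mn+O\big(a(1+\zeta_+)\big).
$$
The same estimates give $D(\mu)\rho(\mu)\Theta'^2=-4m\gamma\Theta+O(1+\zeta_+)$. Since $a$ and $X'$ are $O(1/s)$, \eqref{res} becomes
$$
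\E=X'+2mn\,a-(a'+4m\gamma a^2)\Theta+O\big(s^{-2}(1+\zeta_+)\big).
$$
It remains to insert \eqref{Xa} and to notice that $1+\zeta_+\leq Cs^{1/2}(1+\theta)$.
\end{proof}

\begin{lemma}[Global barriers]\label{lem.glob}
Let $0<k_0\leq1/4$, $\ell_0\in\real$, $C_1=2+2n/\gamma$, and let $s_0$ be large depending on $k_0$. For $s\geq s_0$ take in \eqref{Xa}
$$
k=\pm k_0(s/s_0)^{-1/4},\qquad \ell=\ell_0+C_1(\pm k_0-k).
$$
With the upper sign, $W$ is a supersolution. With the lower sign and $\tau_*\geq0$, it is a subsolution.
\end{lemma}
\begin{proof}
We have $\dot\ell-nk/(2\gamma)=k/2$ and $\dot k+k-k^2=k(3/4-k)$. Thus \eqref{res2} gives
$$
\pm s\,\E\geq\big(|k|/2-Cs^{-1/2}\big)(1+\theta)\geq|k|/4 .
$$
If $\tau\geq s$ and $s_0$ is large, the last quantity exceeds $C_0s\,\varepsilon(\tau)$.
\end{proof}

\subsection{The case $n=0$}

Here we take $\Theta=(1+e^{2\zeta})^{\delta/2}$ with a small $\delta>0$.

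\begin{lemma}[Barriers in the pushed case]\label{lem.push}
Given $K\geq1$, there exist $\delta>0$ and $C_1>0$ with the following property. Let $0<k_0\leq1$, $\ell_0\in\real$, and let $\tau_0$ be large depending on $k_0$. For $\tau\geq\tau_0$ take in \eqref{barrier}
$$
a=-k,\qquad k=\pm k_0e^{-\delta^2(\tau-\tau_0)},\qquad X=\ell_0+C_1(\pm k_0-k).
$$
With the upper sign, $W$ is a supersolution in $\{k\Theta\leq K\}$. With the lower sign, it is a subsolution everywhere.
\end{lemma}
\begin{proof}
By \eqref{res},
$$
\E/k=C_1\delta^2(1-k\Theta')+\big[-\delta^2\Theta-D\Theta''-B\Theta'+kD\rho\,\Theta'^2\big].
$$
We work in $\{k\Theta\leq K\}$, which is the whole cylinder if $k<0$. There $\mu\geq\zeta-K$, and $1-k\Theta'\geq1/2$ provided $\delta K\leq1/2$.

For $\zeta\geq\zeta_1(\delta,K)$ we have $\delta\Theta/2\leq\Theta'\leq\delta\Theta$ and $|\Theta''|\leq2\delta^2\Theta$. By \eqref{right} we also have $D\leq2m$, $-2\gamma\leq\rho<0$ and $B\leq-c_4$, where $c_4=m(\gamma_+-\gamma_-)/2$. The bracket is then at least $(c_4\delta/2-CK\delta^2)\Theta$, which is positive for small $\delta$. For $\zeta\leq\zeta_1$ the bracket is bounded, by \eqref{left}.

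Hence $\E/k\geq1$ if $C_1$ is large. Finally, $|k|\geq C_0\varepsilon$ if $\delta^2\leq(m-p)\lambda$ and $\tau_0$ is large.
\end{proof}

\section{Global analysis. Proof of Theorem \ref{th.2}}\label{sec.global}

We measure the position of $w$ with respect to the expected front by a function $\Lambda$. Let $\eta=y+c\tau+\frac{n}{2\gamma}\log\tau$, and put
$$
\begin{array}{lll}
\vartheta=\Theta(\eta)/(4m\gamma\tau),\quad & \Lambda=\eta+\vartheta-\phi^{-1}(w)\quad & \text{if } n=1,3,\\[3pt]
\vartheta=\Theta(\eta), & \Lambda=\eta-\phi^{-1}(w) & \text{if } n=0 .
\end{array}
$$
By Lemma \ref{lem.origin}, $\Lambda$ extends continuously to $x=0$ for large $\tau$.

Define $\Lambda_W$ in the same way from a barrier $W$, so that $w\leq W$ if and only if $\Lambda\leq\Lambda_W$. If $n=1,3$, with $\tau_*$ fixed and $\ell$ bounded, then \eqref{Theta} gives for large $\tau$
\begin{equation}\label{LW}
\Lambda_W=\ell+k\vartheta+O\big(\tau^{-1/2}(1+\vartheta)\big).
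\end{equation}
If $n=0$, then $\Lambda_W=X+k\Theta(\eta-X)$, and $\Theta(\eta-X)\asymp\vartheta$ for bounded $X$.

We introduce the two numbers
$$
\ell^\pm=\inf\big\{\ell\in\real:\ \text{for every } k>0,\ \ \pm\Lambda\leq\ell+k\vartheta\ \text{ for all large }\tau\big\}.
$$
We will show that they are finite and that $\ell^++\ell^-=0$.

\subsection{Boundedness and stability}

\begin{lemma}\label{lem.finite}
Both $\ell^+$ and $\ell^-$ are finite, and $\ell^++\ell^-\geq0$. If $n=0$, there is $K_0>0$, independent of $\delta$, such that $\Lambda\leq K_0$ everywhere and $\Lambda\geq-K_0$ at $x=0$, for all large $\tau$.
\end{lemma}
\begin{proof}
Recall that $\phi(\mu)\asymp e^{-\kappa\mu}$ for $\mu\leq0$, and that $C^{-1}e^{-2\gamma\mu}\leq\phi(\mu)-1\leq Ce^{-\gamma\mu/2}$ for $\mu\geq0$.

At the time given by Lemma \ref{lem.tails}(a) we have $w\leq Ce^{-\kappa y}$ for $y\leq0$ and $w-1\leq Ce^{-c_1y^2}$ for $y\geq0$. If $n=1,3$, we start the supersolution of Lemma \ref{lem.glob} at this time, with $k_0=1/4$. We take $s_0$ so large that the Gaussian tail of $W$ is wider than that of $w$. Then $W\geq w$ initially, provided $\ell_0$ is large. If $n=0$, we use instead the supersolution $\phi(y+c\tau-K_0)$ with $K_0$ large. By comparison, $\ell^+<\infty$.

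For the lower bound, we fix the parameters $k_0$ and, if $n=1,3$, $s_0$ of the subsolution in Lemma \ref{lem.glob} or Lemma \ref{lem.push}. At its starting time it satisfies $W-1\leq Ce^{-\gamma\zeta/2-2\epsilon\zeta^2}$ for $\zeta\geq0$, with some $\epsilon>0$. We start it at a time so large that $u(0,t)>0$ and Lemma \ref{lem.tails}(b) holds with this $\epsilon$. Since also $w>1$, we have $W\leq w$ initially, provided $\ell_0$ is very negative. By comparison, $\ell^-<\infty$. If $n=0$, one such comparison, with $K=1$ in Lemma \ref{lem.push}, gives the lower bound at $x=0$ after enlarging $K_0$.

Finally, $\vartheta$ is bounded at $x=0$, so $\ell^++\ell^-\geq0$. In particular both numbers are finite.
\end{proof}

If $n=0$, we fix from now on the value of $\delta$ corresponding to $K=2K_0+1$ in Lemma \ref{lem.push}. Notice that $\ell^+\geq-K_0$.

\begin{lemma}[Stability]\label{lem.stab}
There are $C_*\geq1$ and $k_*>0$ with the following property. Let $|\ell-\ell^\pm|\leq1$ and $0<k\leq k_*$. If $\pm\Lambda\leq\ell+k\vartheta$ along a sequence of times $\tau_j\to\infty$, then $\ell^\pm\leq\ell+C_*k$.
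\end{lemma}
\begin{proof}
Let $n=1,3$. We apply Lemma \ref{lem.glob} with $\tau_*=0$, $s_0=\tau_j$, $k_0=2k$ and $\ell_0=\pm(\ell+k)$. By \eqref{LW}, for large $j$ the barrier and $w$ are ordered at time $\tau_j$, hence at all later times. Using \eqref{LW} again we get $\ell^\pm\leq\ell+k+2C_1k$.

Let $n=0$. We apply Lemma \ref{lem.push} with $\tau_0=\tau_j$, $\ell_0=\pm\ell$ and $k_0=Ck$, where $C$ is such that $\vartheta\leq C\Theta(\eta-\ell_0)$. For the upper sign, the comparison takes place in the region where the barrier is a supersolution. On its boundary and outside it we have $\Lambda_W\geq\ell+K\geq K_0\geq\Lambda$. With either sign we obtain $\ell^\pm\leq\ell+C_1Ck$.
\end{proof}

\subsection{Improvement of the barriers}

\begin{lemma}\label{lem.gap}
Assume that $\ell^++\ell^->0$, and let $L>1$. Then, for one of the two signs, there exist $\epsilon>0$ and a sequence of times tending to infinity at which
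$$
\pm\Lambda\leq\ell^\pm-\epsilon\qquad\text{on }\{\vartheta\leq L\}.
$$
\end{lemma}
\begin{proof}
By the definition of $\ell^\pm$, on sets where $\vartheta$ is bounded we have
\begin{equation}\label{between}
-\ell^--o(1)\leq\Lambda\leq\ell^++o(1)\qquad\text{as }\tau\to\infty .
\end{equation}

\noindent\textbf{The case $n=0$.} Consider $v(\xi,\tau)=|\xi|^\kappa w$ as a function of $\xi=e^{c\tau}x\in\real^N$. It solves
$$
v_\tau=\Delta_\xi v^m-c\,\xi\cdot\nabla v+(\kappa c-\lambda)v+\varepsilon(|\xi|^\sigma v^p-v).
$$
By \eqref{between}, $v$ is locally bounded above and away from zero. Along a sequence $\tau_j\to\infty$, the functions $v(\cdot,\tau_j+\cdot)$ therefore converge locally uniformly to a positive solution of the same equation with $\varepsilon=0$. This limit lies between the two stationary solutions which correspond to $\Lambda\equiv-\ell^-$ and $\Lambda\equiv\ell^+$. By the strong maximum principle, at time zero it either coincides with the upper one or lies strictly below it. The set $\{\vartheta\leq L\}$ is a closed ball in the variable $\xi$. The claim follows, with the lower sign in the first case and the upper sign in the second.

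\medskip

\noindent\textbf{The cases $n=1,3$: the diffusive zone.} Let $\tau_j\to\infty$, $z=y+c\tau$ and $Q=e^{\gamma z}(w-1)$. For a large fixed $M$ consider the region
$$
M^{-1}\sqrt{\tau_j}\leq z\leq M\sqrt{\tau_j},\qquad \tau_j/4\leq\tau\leq e^3\tau_j .
$$
There $w-1\leq C\eta e^{-\gamma\eta}$ by \eqref{between}. By interior parabolic estimates, the first and second spatial derivatives of $w$ obey the same bound. Since $mb-c=2m\gamma$ and $\Gamma=m\gamma^2$, Eq. \eqref{cyl} gives
\begin{equation}\label{heat}
Q_\tau-m\Delta Q=O\big(e^{-c_5\sqrt{\tau_j}}\big),\qquad c_5>0 .
\end{equation}
On the other hand, \eqref{expan} and \eqref{Theta} show that in this region
$$
Q=\big(e^{\gamma\Lambda}+o(1)\big)\,G,\qquad G=A\,z^{(n-1)/2}\,\tau^{-n/2}\,e^{-z^2/(4m\tau)} .
$$
For $n=1$ and for $n=3$, $G$ solves $G_\tau=mG_{zz}$, and it is comparable to $\tau_j^{-(n+1)/4}$.

The two functions
$$
Q^+=e^{\gamma\ell^+}G-Q,\qquad Q^-=Q-e^{-\gamma\ell^-}G
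$$
satisfy \eqref{heat} and are bounded below by $-o(1)G$. Their sum is a fixed positive multiple of $G$. Pick a point with $z=\sqrt{\tau_j}$ and $\tau=\tau_j/2$. Along a subsequence, one of the two functions is at least half of the sum at this point.

To that function we add a constant of size $o(G)$, and we subtract the exponentially small solution of the Dirichlet problem with the right hand side of \eqref{heat}. The result is a non-negative solution of the heat equation. The cylinder has non-negative Ricci curvature, so the parabolic Harnack inequality holds on it with scale-independent constants \cite{LY}. Applying it at the scale $\sqrt{\tau_j}$, we obtain $\epsilon_0>0$ such that, for the corresponding sign and large $j$,
\begin{equation}\label{gap}
\pm\Lambda\leq\ell^\pm-\epsilon_0\qquad\text{for }\ \vartheta_1\leq\vartheta\leq L,\quad \tau_j\leq\tau\leq e^2\tau_j ,
\end{equation}
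where $\vartheta_1=n/(16\gamma)<1$.

\medskip

\noindent\textbf{The cases $n=1,3$: the inner zone.} It remains to extend the gap to $\{\vartheta\leq\vartheta_1\}$. For a small $\epsilon_1>0$ we apply Lemma \ref{lem.res} on $[\tau_j,e^2\tau_j]$, with $\tau_*=0$ and
$$
k=\mp\epsilon_1,\qquad \ell=\pm\Big[\ell^\pm+4\epsilon_1\vartheta_1\Big(1-\log\frac{\tau}{\tau_j}\Big)\Big].
$$
In $\{\vartheta\leq\vartheta_1\}$, \eqref{res2} gives
$$
\pm\tau\E=\epsilon_1\big[4\vartheta_1-(1\pm\epsilon_1)\vartheta\big]+o(1)\geq\epsilon_1\vartheta_1
$$
for large $j$. So $W$ is a supersolution there for the upper sign, and a subsolution for the lower sign. By \eqref{LW},
$$
\pm\Lambda_W=\ell^\pm+\epsilon_1\Big[4\vartheta_1\Big(1-\log\frac{\tau}{\tau_j}\Big)-\vartheta\Big]+o(1).
$$
This is larger than $\pm\Lambda$ at $\tau=\tau_j$, by \eqref{between}. It is also larger than $\pm\Lambda$ on the lateral boundary, by \eqref{gap}, if $5\epsilon_1\vartheta_1<\epsilon_0$. By comparison, at $\tau=e^2\tau_j$ we have
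$$
\pm\Lambda\leq\ell^\pm-4\epsilon_1\vartheta_1+o(1)\qquad\text{in }\{\vartheta\leq\vartheta_1\}.
$$
Together with \eqref{gap}, this proves the lemma.
\end{proof}

\subsection{End of the proof}

Assume for contradiction that $\ell^++\ell^->0$. We apply Lemma \ref{lem.gap} with $L=4C_*$. Reducing $\epsilon$, we may suppose that $\epsilon\leq1$ and $k:=2\epsilon/L\leq k_*$. At large times of the sequence given by that lemma we have
$$
\pm\Lambda\leq\ell^\pm-\epsilon+k\vartheta\qquad\text{everywhere.}
$$
Indeed, on $\{\vartheta\leq L\}$ this follows from Lemma \ref{lem.gap}. On $\{\vartheta\geq L\}$ it follows from the bound $\pm\Lambda\leq\ell^\pm+\epsilon/2+k\vartheta/4$, which holds by the definition of $\ell^\pm$. Lemma \ref{lem.stab} now gives
$$
\ell^\pm\leq\ell^\pm-\epsilon+C_*k=\ell^\pm-\epsilon/2,
$$
a contradiction.

Hence $\ell^+=-\ell^-$. By \eqref{between}, $\phi^{-1}(w)=\eta-\ell^++o(1)$ uniformly on $\{\eta\leq M\}$, for every $M$. Moreover, for large $\tau$ we have $1\leq w\leq\phi(\eta-C)$ everywhere. This follows from $\Lambda\leq\ell^++1+\vartheta$ if $n=1,3$, and from $\Lambda\leq K_0$ if $n=0$. Since $\phi'/\phi$ is bounded and $\phi(+\infty)=1$, we conclude that
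$$
\frac{w}{\phi(\eta-\ell^+)}\to1\qquad\text{uniformly on the cylinder.}
$$
Finally, $|x|^\kappa\phi(\eta-\ell^+)=\widetilde R^\kappa f(|x|/\widetilde R)$, where $\widetilde R=e^{\ell^+-c\tau}\tau^{-n/(2\gamma)}$. By \eqref{time} and $c=\Gamma\beta^*$, we have $\widetilde R\sim R(t)$ for a suitable $R_0>0$. Replacing $\widetilde R$ by $R(t)$ produces a vanishing relative error, again because $\phi'/\phi$ is bounded. This proves \eqref{conv}. \qed

\section{Application to the porous medium equation}\label{sec.pme}

\begin{proof}[Proof of Theorem \ref{th.3}]
We now take $g(t)=(1-\Gamma t)^{-1/(m-1)}$, which solves $g'=\lambda g^m$ with $g(0)=1$. Comparison follows from \eqref{kato} without the reaction term. It gives the lower bound $u\geq g(t)|x|^\kappa$. It also gives the upper bound \eqref{super}, with $r=0$ and $k=g(t+\epsilon)^{m-1}$ for any $\epsilon>0$. Thus the solution exists exactly on $[0,1/\Gamma)$.

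The function $w$ solves \eqref{cyl} with $\varepsilon\equiv0$, and $w>1$ for positive times. In Lemma \ref{lem.tails}(a) we take $c_3=\min\{1,c_0\}$, and the initial comparison follows from $g(q)\geq1+\lambda q$. The rest of Sections \ref{sec.transf}--\ref{sec.global} applies without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J. Aguirre and M. Escobedo, \emph{A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions}, Ann. Fac. Sci. Toulouse Math. \textbf{8} (1986/87), 175--203.

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, \emph{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper 88.

\bibitem{AC} D. G. Aronson and L. A. Caffarelli, \emph{The initial trace of a solution of the porous medium equation}, Trans. Amer. Math. Soc. \textbf{280} (1983), 351--366.

\bibitem{AS} M. Avery and A. Scheel, \emph{Universal selection of pulled fronts}, Comm. Amer. Math. Soc. \textbf{2} (2022), 172--231.

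\bibitem{BCP} Ph. B\'enilan, M. G. Crandall and M. Pierre, \emph{Solutions of the porous medium equation in $\real^N$ under optimal conditions on initial values}, Indiana Univ. Math. J. \textbf{33} (1984), 51--87.

\bibitem{Br} M. Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983), no. 285.

\bibitem{dPV90} A. de Pablo and J. L. V\'azquez, \emph{The balance between strong reaction and slow diffusion}, Comm. Partial Differential Equations \textbf{15} (1990), 159--183.

\bibitem{dPV91} A. de Pablo and J. L. V\'azquez, \emph{Travelling waves and finite propagation in a reaction-diffusion equation}, J. Differential Equations \textbf{93} (1991), 19--61.

\bibitem{DiB} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. \textbf{32} (1983), 83--118.

\bibitem{FIS} R. Ferreira, R. G. Iagar and A. S\'anchez, \emph{Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101.

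\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{Gi} T. Giletti, \emph{Monostable pulled fronts and logarithmic drifts}, NoDEA Nonlinear Differential Equations Appl. \textbf{29} (2022), Paper 35.

\bibitem{HR} K. P. Hadeler and F. Rothe, \emph{Travelling fronts in nonlinear diffusion equations}, J. Math. Biol. \textbf{2} (1975), 251--263.

\bibitem{IMS} R. G. Iagar, A. I. Mu\~noz and A. S\'anchez, \emph{Some qualitative properties of solutions to a reaction-diffusion equation with weighted strong reaction}, arXiv:2304.00269.

\bibitem{IS} R. G. Iagar and A. S\'anchez, \emph{Eternal solutions for a reaction-diffusion equation with weighted reaction}, arXiv:2102.00332.

\bibitem{LOT} A. A. Lacey, J. R. Ockendon and A. B. Tayler, \emph{``Waiting-time'' solutions of a nonlinear diffusion equation}, SIAM J. Appl. Math. \textbf{42} (1982), 1252--1264.

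\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{LM} M. Loayza and M. Majdoub, \emph{Uniqueness and comparison for a singular parabolic equation with a concave nonlinearity}, arXiv:2611.31119.

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{Convergence to a single wave in the Fisher-KPP equation}, Chinese Ann. Math. Ser. B \textbf{38} (2017), 629--646.

\bibitem{Ro} F. Rothe, \emph{Convergence to pushed fronts}, Rocky Mountain J. Math. \textbf{11} (1981), 617--633.

\bibitem{V} J. L. V\'azquez, \emph{The porous medium equation. Mathematical theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
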